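\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathsf{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Charged particle-like Einstein--Yang--Mills solutions]{Magnetically charged particle-like solutions in the Einstein--Yang--Mills model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study static, spherically symmetric, globally regular solutions of the Einstein--Yang--Mills equations. Fisher and Oliynyk proved that such a solution has no magnetic charge if the residual gauge group is Abelian, and they left the non-Abelian case open. We show that charged solutions exist. The gauge group is $SU(2)\times SU(2)\times G_2^q$ for some $q\ge1$, and the coupling constants are suitably tuned. The construction puts different components of the gauge field at different scales, an idea that Kuo, Lee and Lin introduced for the $SU(3)$ Chern--Simons system.
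\end{abstract}
\maketitle

\section{Introduction}

Bartnik and McKinnon \cite{BM} discovered numerically that the Einstein--Yang--Mills equations have static solutions of finite mass which are regular everywhere. For a compact semisimple gauge group, the static, spherically symmetric, purely magnetic equations are as follows (see \cite{OK1,OK2}). The metric is
\[
-S^2N\,dt^2+N^{-1}dr^2+r^2d\Omega^2,\qquad N=1-2m/r .
\]
The action of the rotations is fixed by an element $\Lambda_0$ of the complexified Lie algebra. The gauge field is a function $\Lambda_+(r)$ with $[\Lambda_0,\Lambda_+]=2\Lambda_+$, whose adjoint we denote by $\Lambda_-$. They satisfy
\begin{equation}\label{eym}
\left\{\begin{array}{l}
m'=NG+P/r^2,\qquad S'/S=2G/r,\\[2pt]
r^2N\Lambda_+''+2(m-P/r)\Lambda_+'+\frac12\big[\Lambda_0-[\Lambda_+,\Lambda_-],\Lambda_+\big]=0,\\[2pt]
{}[\Lambda_+,\Lambda_-']+[\Lambda_-,\Lambda_+']=0,
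\end{array}\right.
\end{equation}
where $G=\frac12\|\Lambda_+'\|^2$ and $P=\frac18\|\Lambda_0-[\Lambda_+,\Lambda_-]\|^2$. The invariant norm contains one free coupling constant for each simple factor. We say that a factor has \emph{weight} $g$ if the coroots of its long roots have squared norm $4g$. The centralizer of $\Lambda_0$ in the gauge group is the \emph{residual group}.

\begin{definition}\label{D1}
A solution of \eqref{eym} on $(0,\infty)$ with $N>0$ is called \emph{particle-like} if

(i) $m=O(r^3)$, $\Lambda_+=\Omega_++O(r^2)$ and $\Lambda_+'=O(r)$ as $r\to0$, where $[\Omega_+,\Omega_-]=\Lambda_0$;

(ii) $m$ and $\Lambda_+$ have finite limits, $r\Lambda_+'\to0$ and $S\to1$ as $r\to\infty$.

\noindent Its \emph{magnetic charge} is $Q=\lim_{r\to\infty}\sqrt{2P}$.
\end{definition}

An $SU(2)$ factor of weight $g$ is described by one real function $w$. It contributes $gw'^2$ to $G$ and $\frac g2(1-w^2)^2$ to $P$.

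\medskip\noindent
\textbf{Theorem A.} \cite{SW,BFM,EG,BP} \emph{For the group $SU(2)$ and each $n\ge1$ there is a particle-like solution such that $w$ has $n$ zeros. Every particle-like solution has $Q=0$.}

\medskip
For larger groups, black holes with non-Abelian hair were studied rigorously in \cite{MW,Ru}, and charged ones were found in \cite{GV,KKS}. In contrast, the particle-like solutions computed in \cite{KKSW,BFO} are neutral, although the charged black holes appear as their limits. The general analysis of Oliynyk and K\"unzle \cite{OK2} did not exclude a charge. The strongest result that we know is the following.

\medskip\noindent
\textbf{Theorem B.} (Fisher--Oliynyk \cite{FO}) \emph{If the residual group is Abelian, then every particle-like solution has $Q=0$.}

\medskip
In the same paper, Fisher and Oliynyk constructed charged solutions near $r=\infty$ and left the global problem open for the other models.

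\medskip\noindent
\textbf{Question.} \emph{Can a particle-like solution have $Q\neq0$ when the residual group is non-Abelian?}

\medskip
The difficulty is that a charged limit of $\Lambda_+$ is a saddle point of $P$. In a descending direction, every solution of the linearized equation grows as $r\to\infty$, so the boundary value problem is overdetermined. In the Abelian case the corresponding component has to vanish identically, which is incompatible with regularity at the centre. We will instead cancel its growth by a nonlinear interaction.

We begin with the limit behaviour of some neutral solutions, which will serve as backgrounds. Weight zero means a test field.

\begin{theorem}\label{T0}
Consider particle-like solutions $(w_1,w_2)$ for $SU(2)\times SU(2)$ with weights $(1,\gamma)$, where $\gamma\ge0$ stays bounded. Suppose that $w_1$ has $n\to\infty$ zeros and that $w_2$ has exactly one zero, at a radius $\ge1$. Then, along a subsequence, $w_1\to0$ in $C^1_{\rm loc}(1,\infty)$, and $(m,w_2)$ converges there to a solution with $w_1\equiv0$ and $N(1+)=0$. The zero of $w_2$ stays in a compact subset of $(1,\infty)$.
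\end{theorem}

Thus the second component sees the first as a unit magnetic charge, which is screened only at a radius tending to infinity. For a single $SU(2)$ field this limit is known \cite{BFM,SW2,BrM}. Our main result answers the Question.

\begin{theorem}\label{T1}
There are an integer $q\ge1$ and constants $0<\gamma_0<\gamma_1$ with the following property. Let $n$ be large, and let $g>0$ be small depending on $n$. Then there are $\gamma\in[\gamma_0,\gamma_1]$ and $g_1,\dots,g_q\in(0,g]$, with $g_1=g$, such that \eqref{eym} for the group
\[
SU(2)\times SU(2)\times G_2^{\,q}\qquad\text{with weights }(1,\gamma,g_1,\dots,g_q)
\]
has a particle-like solution with $g\le Q^2\le qg$. Its two $SU(2)$ components have $n$ zeros and one zero, respectively.
\end{theorem}

\begin{corollary}\label{C1}
There is a compact semisimple gauge group which admits magnetically charged particle-like solutions for uncountably many ratios of its coupling constants. These solutions are not embedded from any model with Abelian residual group.
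\end{corollary}

The result has two limitations. The couplings are produced by the proof, so the Question remains open for prescribed couplings, and in particular for simple groups. Also, we expect that $q=1$ is possible, but we do not prove it.

The method comes from Kuo, Lee and Lin \cite{KLL}. They constructed solutions of the $SU(3)$ Chern--Simons system by scaling the components differently. Each component then solves a scalar equation to leading order, and the inner one acts on the outer one as a point source. Here the field $w_1$ provides the point source, together with a long throat near $r=1$. A $G_2$ field has three gauge invariant components $(u,\phi,x)$, and we arrange them as follows.
\begin{itemize}
\item The component $x$ falls from $1$ to almost $0$ deep inside the throat. It leaves an oscillating tail, which would grow again at infinity.
\item The component $u$ passes from $1$ to $-1$ at the scale $r-1\sim1$.
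\item For a suitable $\gamma$, the linearized equation for $\phi$ has a decaying solution. A small multiple of it drives $x$ through the term $u\phi^2$ and cancels the tail exactly.
\end{itemize}
The last step resembles total reflection at a Fano resonance \cite{Fa}. Its key point is that the driven wave never vanishes (Lemma \ref{nonzero}).

Theorem \ref{T0} is proved in Section 2. Section 3 describes the approximate solution and states a gluing theorem. Section 4 deduces Theorem \ref{T1} from it by a degree argument. The gluing theorem is proved in Section 5, and Section 6 collects elementary estimates.

\section{Proof of Theorem \ref{T0}}

As in \cite{BFM}, put $\nu=\sqrt N$ and $d\tau=dr/(r\nu)$, and denote $d/d\tau$ by a dot. Let
\[
\mu=S\nu/r,\qquad b=\dot\mu/\mu,\qquad \kappa=b+2\nu,\qquad L=\partial_\tau^2+b\,\partial_\tau .
\]
The metric enters the gauge field equations only through $b$. An $SU(2)$ field solves
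\begin{equation}\label{scalar}
Lw+(1-w^2)w=0,
\end{equation}
and its energy satisfies
\begin{equation}\label{energy}
E=\dot w^2-\tfrac12(1-w^2)^2,\qquad \dot E=-2b\dot w^2 .
\end{equation}
Let $\cB$ be the set of continuous functions $b:\R\to[-1.1,\,2.1]$, with the topology of locally uniform convergence. For a general $b\in\cB$ we put $\mu=\exp\int b$. A \emph{kink} is a solution $u$ of \eqref{scalar} with $u(\mp\infty)=\pm1$ and a single zero $\tau_u$. By the maximum principle, $|u|<1$ and $\dot u<0$.

For $SU(2)\times SU(2)$, put $K=(\dot w_1^2+\gamma\dot w_2^2)/r^2$. The Einstein equations become
\begin{equation}\label{grav}
\dot r=r\nu,\qquad \dot\kappa=1-\kappa^2+2K,\qquad
\dot\nu=\nu(\kappa-\nu)-2K=\tfrac12(1-\nu^2)-K-\frac P{r^2}.
\end{equation}
We call a solution of \eqref{scalar}, \eqref{grav} \emph{admissible} if
\[
r>0,\qquad |w_j|\le1,\qquad \nu\ge0,\qquad 1\le\kappa\le2-\nu .
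\]
It is defined on $\R$ unless we say otherwise. For such a solution, $-1\le1-2\nu\le b\le2-3\nu$. Particle-like solutions are admissible. Indeed $\kappa,\nu\to1$ at the centre, while $\dot\kappa\ge1-\kappa^2$ and $(\kappa+\nu)^{\cdot}\le1-\frac14(\kappa+\nu)^2$. The estimates of Lemma \ref{basic} will be used throughout.

Fix $\gamma_1>0$, and let $\gamma$ range over $[0,\gamma_1]$. Let $\cS_n$ be the set of solutions in Theorem \ref{T0}, normalized by $w_j=1$ at the centre and $\tau_{w_2}=0$. Let $\cS_\infty$ be the set of admissible solutions with $w_1\equiv0$ and $r\ge1$ such that $w_2$ is a kink with $\tau_{w_2}=0$.

\begin{lemma}\label{Sinf}
(i) If a solution is admissible and $w_2$ is a kink, then $\nu>0$.

(ii) $\cS_\infty$ is compact. On each of its elements, $r$ increases from $1$ to $\infty$, and
\begin{equation}\label{bexp}
|b-1|\le Ce^{\tau/2}\quad\text{for }\tau\le0 .
\end{equation}
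The zeros of all kinks for these coefficients $b$ lie in one compact interval.

(iii) If $\gamma=0$, then up to translation $r=1+e^\tau$ and $b=-\tanh(\tau/2)$.
\end{lemma}

\begin{proof}
(i) If $\nu$ vanishes at some time, then by \eqref{grav} both $\nu$ and $K$ vanish afterwards. Hence $\gamma=0$ and $w_1$ is constant on $\R$. So $K\equiv0$, $\nu\equiv0$ and $b\ge1$, contrary to Lemma \ref{basic}(v).

(ii) Lemma \ref{basic}(iv),(v) gives $1\le r(0)\le C$, and then Lemma \ref{basic}(ii) gives compactness. For $\tau\le0$ we have $K\le Ce^\tau$, so the equation for $\kappa$ gives $\kappa-1\le Ce^\tau$.

Since $\int_{-\infty}^0\nu\le C$, there is a very negative but uniformly bounded time at which $\nu\le\frac14$. While $\nu\le\frac12$ we have $\dot\nu\ge\frac12\nu-Ce^\tau$. Integrating backwards gives $\nu\le Ce^{\tau/2}$. This proves \eqref{bexp}, and the last identity in \eqref{grav} gives $r(-\infty)=1$.

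As $\tau\to\infty$ we have $\dot\nu=\frac12(1-\nu^2-r^{-2})+o(1)$. So $\nu$ stays away from $0$, and $r\to\infty$. The claim about zeros now follows from Lemma \ref{basic}(iv),(v).

(iii) Here $K\equiv0$ and $P\equiv\frac12$. Hence $\kappa\equiv1$, and \eqref{grav} gives $\nu=1-1/r$.
\end{proof}

\begin{lemma}\label{throat}
Consider particle-like solutions with $\gamma\le\gamma_1$. Suppose that $w_1$ has $n\to\infty$ zeros and that $w_2$ has no zero except possibly at $\tau=0$. Then there are times $\tau_n$ with $|\tau_n|\to\infty$ at which $(r,w_1,\dot w_1)\to(1,0,0)$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(iii),(iv), there are $r_0$ and $R_0$ such that $|w_1|\ge\frac12$ for $r\le r_0$ and $b\le-\frac12$ for $r\ge R_0$. Let $I_n$ be the time interval where $r_0\le r\le R_0$. Put $\mathcal H=E(w_1)+\frac12$, so that
\begin{equation}\label{H}
\dot w_1^2+\tfrac12w_1^2\le\mathcal H\le\dot w_1^2+w_1^2 .
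\end{equation}

Suppose that $|I_n|$ is bounded along a subsequence. Then $w_1$ has boundedly many zeros in $I_n$, and $\mathcal H\ge c>0$ at the end of $I_n$. After that time $\mathcal H$ increases, and $\int\dot w_1^2\le C$ by \eqref{energy}. At each later zero we have $\dot w_1^2\ge c$, so each contributes a fixed amount to this integral. Thus $n$ is bounded, which is a contradiction.

So $|I_n|\to\infty$. We have $\int_{I_n}\nu=\ln(R_0/r_0)$, and hence $\int_{I_n}K\le C$ by \eqref{grav}. Choose $\tau_n$ with $|\tau_n|\to\infty$ such that $\int(\nu+K)\to0$ on subintervals of $I_n$ centred at $\tau_n$ whose lengths tend to infinity. In any limit of the translated solutions, $\nu\equiv0$, $|w_2|\equiv1$ and $w_1$ is constant. Moreover $2P=r^2>0$ by \eqref{grav}. So $w_1=0$ and $r=1$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T0}.}
We show that any sequence of elements of $\cS_n$, $n\to\infty$, has a subsequence converging locally in $\tau$ to an element of $\cS_\infty$. By Lemma \ref{Sinf} this implies the theorem.

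Lemma \ref{basic} gives $1\le r(0)\le C$ and an admissible limit in which $w_2$ is a kink. In this limit $r(0)\ge1$ and $\dot r>0$. Hence the times of Lemma \ref{throat} satisfy $\tau_n\to-\infty$, and $r\ge1$ in the limit. Since $b\ge-2\nu$, \eqref{energy} and \eqref{H} show that $\mathcal H/r^4$ is nonincreasing. As $\mathcal H(\tau_n)\to0$, the limit has $w_1\equiv0$. \hfill$\square$

\section{Approximate solution and linearized operator}

\subsection{The $G_2$ equations}
Let $\Lambda_0$ take the value $0$ on the short simple root of $G_2$ and the value $2$ on the long one. The residual group is $U(2)$, and $\Lambda_+$ takes values in its representation of spin $\frac32$.

For weight $1$, use the standard weight basis with $\|e_i\|^2=2$, and let $\Lambda_+=\sum_{i=0}^3v_ie_i$ with $v\in\R^4$. Complex conjugation is a symmetry, so real $v$ is a consistent ansatz. The squared norms of $\Lambda_0$ and of the coroot of the short simple root are $16$ and $12$. Also $\langle[\Lambda_+,\Lambda_-],\zeta\rangle=\langle\Lambda_+,[\zeta,\Lambda_+]\rangle$ for Hermitian $\zeta$ commuting with $\Lambda_0$. It follows that $G=|v'|^2$ and $P=\Pi(v)$, where
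\begin{gather*}
\Pi(v)=\tfrac18(4-|v|^2)^2+\tfrac16(J_1^2+J_3^2),\\
J_1=\sqrt3v_0v_1+2v_1v_2+\sqrt3v_2v_3,\qquad J_3=\tfrac12(3v_0^2+v_1^2-v_2^2-3v_3^2).
\end{gather*}
The last two equations of \eqref{eym} become
\begin{equation}\label{G2}
Lv=\tfrac12\nabla\Pi(v),\qquad \dot v\cdot\T v=0,
\end{equation}
where
\[
\T v=(\sqrt3v_1,\ 2v_2-\sqrt3v_0,\ \sqrt3v_3-2v_1,\ -\sqrt3v_2).
\]
The rotations $e^{\theta\T}$ are symmetries, so $\mu\,\dot v\cdot\T v$ is conserved by the first equation. The reflection $(v_0,v_2)\mapsto-(v_0,v_2)$ is also a symmetry. On its fixed plane,
\[
s=s(u,x)=(0,\sqrt3u,0,x),\qquad \Pi(s)=\tfrac32(1-u^2)^2+\tfrac12(1-x^2)^2,
\]
and $u$ and $x$ each solve \eqref{scalar}. We look for a solution which goes from the vacuum $s(1,1)$ to the charged point $s(-1,0)$, up to rotations.

For $u\ne0$ and small $\phi$, use the coordinates
\[
v=e^{\theta\T}(s+\phi\,\be),\qquad \be=D^{-1/2}(2-x/u,0,\sqrt3,0),\qquad D=3+(2-x/u)^2 .
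\]
Here $\be$ is a unit vector orthogonal to the plane and to $\T s$. The constraint in \eqref{G2} determines $\dot\theta=O(|\phi|+|\dot\phi|)$. The remaining equations are
\begin{equation}\label{red}
Lu+(1-u^2)u=R_1,\qquad Lx+(1-x^2)x=R_2,\qquad L\phi-h\phi=R_3 .
\end{equation}
The $R_i$ are smooth functions of $(u,x,\phi)$ and their first derivatives, and they do not involve $b$. By the reflection symmetry, $R_1$ and $R_2$ are even and of second order in $(\phi,\dot\phi)$, and $R_3$ is odd and of third order. The coefficient $h$ is
\[
h=\be\cdot H\be-3|\dot\be|^2,
\]
where $H$ is $\frac12\nabla^2\Pi(s)$ restricted to the $(v_0,v_2)$-plane:
\[
H=\tfrac12\operatorname{diag}\big(3u^2-x^2-2,\ u^2+x^2-2\big)+\tfrac16\,\mathbf a\otimes\mathbf a,\qquad \mathbf a=\big(3u,\sqrt3(2u+x)\big).
\]
To see this, note that $v=s+\theta\T s+\phi\be$ to first order, and that $\T s$ solves the linearized equation. The constraint gives $|\T s|^2\dot\theta=2\phi\,\be\cdot\T\dot s$. Now take the $\be$-component of the equation and use $|\be\cdot\T\dot s|=|\T s||\dot\be|$.

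We need two special cases. If $u=1$, $\dot u=0$, $|x|\le1$ and $\dot x^2\le\frac12$, then $4\le D\le12$ and
\begin{equation}\label{hpos}
h=\frac{24+\frac12(1-x^2)(D-6)}{D}-\frac{9\dot x^2}{D^2}>\frac74 .
\end{equation}
In particular $h=6$ at the vacuum $s(1,1)$.

If $x=\dot x=0$, then $\be=\be_0:=(2,0,\sqrt3,0)/\sqrt7$ is an eigenvector of $H$, and $\dot\theta=0$. The last component of $\frac12\nabla\Pi$ is then $J_1v_2/(2\sqrt3)=\frac67u\phi^2$. So
\[
h=\tfrac92u^2-1,\qquad R_2=\tfrac67u\phi^2+O\big(|(\phi,\dot\phi)|^4\big).
\]
Consequently, if $\phi\approx\eta Y$ and $x\approx\eta^2X$ with $\eta$ small, the leading equations are
\begin{equation}\label{YX}
LY+(1-\tfrac92u^2)Y=0,\qquad LX+X=\tfrac67uY^2 .
\end{equation}

\subsection{The linearized operator at a kink}
Let $u$ be a kink for $b\in\cB$, and let $c>1$. By Lemma \ref{half}, the equation $LY+(1-cu^2)Y=0$ has solutions $Y^\pm$ which decay at $\pm\infty$. We take them positive near these ends. Put
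\[
\mathcal Df=(\mu u^2)^{-1}(\mu u^2\dot f)^{\cdot},\qquad\text{so that}\qquad \mathcal D(Y/u)=(c-1)u^2\,(Y/u).
\]
It follows that $Y^-/u$ and $\mu(u\dot Y^--\dot uY^-)$ are positive and increasing on $(-\infty,\tau_u)$. Hence $Y^->0$ on $(-\infty,\tau_u]$. Similarly $Y^+>0$ on $[\tau_u,\infty)$. Define
\[
\lambda_c(b,u)=\Big(\frac{\dot Y^-}{Y^-}-\frac{\dot Y^+}{Y^+}\Big)(\tau_u),\qquad \lambda=\lambda_{9/2}.
\]
The number $\lambda_c$ is continuous in $(b,u)$. It is strictly increasing in $c$, by Sturm comparison.

The linearization of \eqref{scalar} is the case $c=3$. If $\lambda_3\ne0$, we call $u$ \emph{non-degenerate}. By Lemma \ref{half} and the implicit function theorem, each coefficient near $b$ then has exactly one kink near $u$, and it depends continuously on the coefficient.

\begin{lemma}\label{RN}
Let $b=-\tanh(\tau/2)$. Then $u=-\tanh(\tau/2)$ is a kink with $\lambda_3<\lambda<0$. There are no two kinks with $u<w$.
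\end{lemma}

\begin{proof}
This explicit kink appears in \cite{BK}. Direct substitution shows that $Y=(1-u^2)^2$ solves the linear equation with $c=7$. So $\lambda_7=0$, which gives the first claim.

Suppose that $u<w$ are kinks. Regard $p=|\dot u|$ as a function of $y=-u$, and $\tilde p=|\dot w|$ as a function of $y=-w$. Then $(p^2)'=-2bp-2y(1-y^2)$, and likewise for $\tilde p$ with a coefficient $\tilde b$. Since $b$ decreases in time, $\tilde b(y)<b(y)$. So $\Delta=p^2-\tilde p^2$ satisfies
\[
\Delta'<-2\tilde b\,\Delta/(p+\tilde p),\qquad \Delta(\pm1)=0 .
\]
Near $y=-1$ we have $\tilde b>0$, which forces $\Delta\le0$ there. Hence $\Delta<0$ on $(-1,1)$. Near $y=1$ we have $\tilde b<0$, so $\Delta'<0$ there. This contradicts $\Delta(1)=0$.
\end{proof}

From now on $Y^\pm$ refers to $c=\frac92$.

\begin{lemma}\label{nonzero}
The second equation of \eqref{YX}, with $Y=Y^\pm$, has a solution $X^\pm$ such that $X^\pm=O((Y^\pm)^2)$ at $\pm\infty$. These solutions satisfy
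\[
X^-(\tau_u)>0>X^+(\tau_u).
\]
\end{lemma}

\begin{proof}
On $(-\infty,\tau_u)$ put $p=Y^-/u$. Then $\mathcal D(p^2)=7u^2p^2+2\dot p^2$. Define the positive operator
\[
(\mathcal Af)(\tau)=\int_{-\infty}^\tau\frac1{\mu u^2}\Big(\int_{-\infty}^{\tau'}\mu u^4f\Big)d\tau' .
\]
Since $p^2$ is positive and increasing, two integrations give $\mathcal A(p^2)\le p^2/7$. So the equation $f=\mathcal A(p^2-f)$ has a solution with $|f|\le p^2/6$.

It satisfies $\mathcal Df=u^2(p^2-f)$, which means that $X^-=\frac67uf$ solves \eqref{YX}. Moreover
\[
\tfrac76\,\mu\,(u\dot X^--\dot uX^-)=\mu u^2\dot f=\int_{-\infty}^\tau\mu u^4(p^2-f)
\]
is positive and increasing. Letting $\tau\to\tau_u$ gives $X^-(\tau_u)>0$. For $X^+$, change the signs of $\tau$, $u$ and $X$.
\end{proof}

\subsection{The two-scale solution}
Suppose that $b$ comes from $\cS_\infty$ and that $\lambda(b,u)=0$, so that we may take $Y^+=Y^-=Y$. Let $x_t$ be the solution of \eqref{scalar} which leaves $1$ at about the time $-t$, where $t$ is large. Our approximate solution has the components $u$, $\phi=\eta Y$, and
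\[
x=x_t+\eta^2X^-\ \text{ on the left},\qquad x=\eta^2X^+\ \text{ on the right}.
\]
At bounded times, $x_t$ is an oscillation of size $e^{-t/2}$ whose phase rotates with $t$. By Lemma \ref{nonzero}, $X^+-X^-$ is a nonzero solution of the homogeneous equation. So the two expressions for $x$ can be matched by a choice of $t$ and $\eta$.

For $\delta>0$, let $\cE$ be the compact set of pairs $(b,u)$ such that $b$ comes from $\cS_\infty$, $u$ is a kink for $b$, and $|\lambda(b,u)|\le\delta$.

\begin{theorem}\label{glue}
Let $\delta$ be small. There are a time $\tau_0$ and a neighbourhood $\mathcal N$ of $\cE$, among all pairs of a coefficient in $\cB$ and a kink, with the following property. To each $(b,u)\in\mathcal N$ one can assign continuously a function $v:\R\to\R^4$ and a number $\hat\lambda$ such that

(i) $v$ is continuous and solves \eqref{G2} on each side of $\tau_0$, and it solves \eqref{G2} on $\R$ if $\hat\lambda=0$;

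(ii) $v$ and $\dot v$ are uniformly bounded, and the coordinates of $v$ tend to $(1,1,0)$ as $\tau\to-\infty$ and to $(-1,0,0)$ as $\tau\to\infty$, with errors $O(e^{-|\tau|/2})$ in $C^1$, uniformly on $\mathcal N$;

(iii) $|\hat\lambda-\lambda|\le\delta/4$.
\end{theorem}

Continuity of $v$ refers to $C^1_{\rm loc}$ on each side of $\tau_0$. The proof is given in Section 5.

\section{Proof of Theorem \ref{T1} and Corollary \ref{C1}: existence of solutions}

\subsection{Degree of the backgrounds}
The $G_2$ fields will act on the metric through a source $\sigma=(G_e,P_e)$. It lies in the Banach space $\mathcal X$ of continuous pairs with norm
\[
\|\sigma\|=\sup_{r>0}\ r^{-1}(1+r)^{5/2}\big(|G_e|+r^{-2}|P_e|\big).
\]
The \emph{system with source} is \eqref{eym} for $SU(2)\times SU(2)$, with $G_e$ added to $G$ and $P_e$ added to $P$. By Lemma \ref{local}, its solutions near the centre are parametrized by $\beta\in\R^2$, where $w_j=1-\beta_jr^2+O(r^3)$.

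\begin{proposition}\label{degree}
Let $n$ be large. Then $\cS_n$ is compact. There are a bounded relatively open set $\mathcal O\subset\R^2\times[0,\gamma_1]$, a number $\rho>0$, and a continuous map $F(\beta,\gamma,\sigma)\in\R^2$ on $\overline{\mathcal O}\times\{\|\sigma\|\le\rho\}$, such that

(i) each zero of $F$ gives a global solution of the system with source, in which $w_1$ has $n$ zeros and $w_2$ is a kink;

(ii) the zeros with $\sigma=0$ correspond to $\cS_n$, and $F\ne0$ when $(\beta,\gamma)\in\partial\mathcal O$;

(iii) $F(\cdot,0,0)$ has degree $\pm1$ on the slice $\gamma=0$ of $\mathcal O$.

\noindent The set $\mathcal O$ can be taken arbitrarily close to $\cS_n$, and $\rho$ arbitrarily small.
\end{proposition}

\begin{proof}
\textit{Step 1. Compactness.}
By Lemma \ref{basic}(ii),(iii), $\beta$ is bounded on $\cS_n$, and all zeros lie in $\{r\ge r_0\}$ for some $r_0>0$.

Suppose that a very long time interval in $\{r\ge r_0\}$ contains no zero of $w_1$ or $w_2$. In its middle part $K+P/r^2$ is small, so $\nu$ approaches $1$ and $r$ becomes large. Hence there is a time at which both energies are close to $0$ and after which $b\le-\frac12$. From then on the energies increase to $0$, so $\int\dot w_j^2$ is small. A later zero would have $\dot w_j^2\ge\frac14$ and would contribute a fixed amount to this integral. So there are no later zeros.

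Thus all $n+1$ zeros lie within a bounded time of the moment when $r=r_0$. Any limit is admissible and has the same numbers of zeros. It satisfies $|w_j|\to1$ and $\nu\to1$ at infinity, and $\nu>0$ by Lemma \ref{Sinf}(i). Since $m'\le C/r^2$, it belongs to $\cS_n$. The same argument shows that the single $SU(2)$ solutions with $n$ zeros form a compact set.

\medskip\noindent
\textit{Step 2. Definition of $F$.}
Take $R$ large. For $(\beta,\gamma)$ near $\cS_n$ and $\sigma$ small, solve from the centre up to $r=R$. Lemma \ref{local}(ii) gives the exterior solution with the same values of $m$, $w_1$ and $w_2$ at $R$. Let $F_j$ be the difference of the two values of $w_j'(R)$.

For large $n$, the zero of $w_2$ lies strictly in $\{r>1\}$ by Theorem \ref{T0}. So (i) and (ii) hold if $\mathcal O$ and $\rho$ are small.

Now let $\gamma=0$ and $\sigma=0$. Then $F_1$ depends only on $\beta_1$. In the variables $(w_1,\dot w_1,1/r,\nu)$, the limit point at infinity is a saddle with eigenvalues $2,-1,-1,-1$, and $F_1=0$ describes its stable manifold. So near a zero of $F_1$, the sign of $F_1$ tells whether $|w_1|$ overshoots $1$ or turns back. When $F_1=0$, the sign of $F_2$ has the same meaning for $w_2$.

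\medskip\noindent
\textit{Step 3. The degree of $F_1$ is $\pm1$.}
This is essentially the shooting argument of \cite{SW,BFM}. For $\beta_1>0$, follow the solution while $|w_1|<1$ and $\nu>0$. Call $\beta_1$ \emph{good} if the solution is particle-like with finitely many zeros, or if it \emph{exits}, that is, reaches $|w_1|=1$. At an exit $\nu>0$, because $\nu=0$ implies $P>0$ by \eqref{grav}. Let $Z(\beta_1)$ be the number of zeros. The good set is bounded by Lemma \ref{basic}(iii).

Near a solution which exits, $Z$ is constant. Near a particle-like solution with $k$ zeros, every solution comes close to $\pm1$ in the region where $b\le-\frac12$. There it converges, overshoots or turns back. In the last case $E$ is close to $0$ at the turning point and becomes positive by the next zero. So the solution exits with $k+1$ zeros. For the same reason, the solution exits with one zero when $\beta_1$ is small. In particular the good set is open.

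A positive limit of good values with bounded $Z$ is good. Indeed, the limit solution is admissible until it exits, or forever. In the second case it has finitely many zeros, so $|w_1|\to1$ and $\nu\to1$. In both cases $\nu>0$ at a late time, and hence at all earlier times. So $Z\to\infty$ at each positive endpoint of a component of the good set.

Away from the particle-like solutions with $n$ zeros, the condition $Z>n$ is locally constant. Near those solutions it is decided by the sign of $F_1$. It fails near $\beta_1=0$ and holds near all other endpoints. The total degree is therefore $\pm1$.

\medskip\noindent
\textit{Step 4. The degree of $F_2$.}
Fix a zero of $F_1$. For each $\beta_2>0$ the test field $w_2$ has a first zero. After that it overshoots $-1$, turns back, or is a kink. The values of $\beta_2$ for which this zero lies in $\{r>1\}$ form a bounded open set $I$, by Lemma \ref{basic}(ii),(iii). Small values of $\beta_2$ belong to $I$ and overshoot, as in Step 3.

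At a positive boundary point of $I$, the first zero lies at $r=1$. We claim that $w_2$ then turns back if $n$ is large. Put $\tau=0$ at $r=1$ and let $n\to\infty$. Apply Lemma \ref{throat} to the background. Any limit has $r\equiv1$ on a half-line, so $K\equiv0$, $\nu\equiv0$ and $b\equiv1$. By Lemma \ref{basic}(ii), the limit of $w_2$ starts from $1$ at $-\infty$. Its energy is negative by \eqref{energy}, so it turns back. This proves the claim.

Hence the degree of $F_2$ on $I$ is $\pm1$, with the same sign for all zeros of $F_1$. The product formula for the triangular map $F$ gives (iii).
\end{proof}

\subsection{Resonant kinks}
We first note a consequence of the maximum principle. For two kinks,
\[
L(u-w)=(u^2+uw+w^2-1)(u-w).
\]
Therefore
\begin{equation}\label{order}
\text{if $u<w$ on a compact interval outside which $|u|\ge\tfrac34$, then $u<w$ on $\R$.}
\end{equation}

\begin{lemma}\label{large}
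There are $\gamma_1,\lambda_*>0$ such that each element of $\cS_\infty$ with $\gamma=\gamma_1$ has a kink $u<w_2$ with $\lambda<-\lambda_*$.
\end{lemma}

\begin{proof}
Consider such solutions with $\gamma\to\infty$, and translate them so that $r(0)=2$. By Lemma \ref{basic}(iii), $1-w_2\le Cr^2/\gamma$ on bounded time intervals. By \eqref{scalar}, the same bound holds for $|\dot w_2|$. So $K\to0$ and $P\to\frac12$ locally.

As in Lemma \ref{Sinf}(iii), it follows that $b\to-\tanh(\tau/2)$. The kink of Lemma \ref{RN} is non-degenerate, so it persists, and its value of $\lambda$ converges to a negative number. Since $w_2\to1$ locally, \eqref{order} gives $u<w_2$.
\end{proof}

Fix this $\gamma_1$. Consider triples $p=(\gamma,b,w)$, where $\gamma\in[0,\gamma_1]$, $b\in\cB$, and $w$ is a kink with $\tau_w=0$. We regard $\cS_\infty$ as a compact set of such triples.

Choose $\tau_1$ to the left of the zeros of all kinks over $\cS_\infty$. By compactness, there is $\lambda_0>0$ such that $\lambda\le2\lambda_0$ implies $\lambda_3<0$ for these kinks. Define
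\[
\cK(p)=\{\text{kinks $u$ for $b$}:\ u<w,\ \tau_u>\tau_1,\ \lambda(b,u)<2\lambda_0\}.
\]

\begin{lemma}\label{sheets}
There are a neighbourhood $\mathcal V$ of $\cS_\infty$, an integer $q$ and $\gamma_0>0$ such that the following hold for $p\in\mathcal V$.

(i) $\cK(p)$ has at most $q$ elements, and each continues uniquely and continuously to nearby triples. If $p_j\to p$ and $u_j\in\cK(p_j)$ have $\lambda\le\lambda_0$, then a subsequence of $u_j$ converges to an element of $\cK(p)$.

(ii) $\cK(p)$ is empty if $\gamma\le\gamma_0$.

(iii) If $\gamma=\gamma_1$, then $\cK(p)$ contains a kink with $\lambda<-\lambda_*$.
\end{lemma}

\begin{proof}
Let $p_j\to p\in\cS_\infty$ and $u_j\in\cK(p_j)$. A subsequence converges to a nonincreasing solution $u\le w$ which has a zero. By Lemma \ref{basic}(i), $u\not\equiv0$, so $u$ is a kink. It has $\lambda\le2\lambda_0$ and is therefore non-degenerate. Since $u_j\ne w_j$, local uniqueness excludes $u=w$. So $u<w$.

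Hence, for small $\mathcal V$, all the kinks in question are close to a compact set of non-degenerate kinks $u<w$ over $\cS_\infty$. The implicit function theorem and \eqref{order} give (i). By Lemmas \ref{Sinf}(iii) and \ref{RN}, this compact set does not meet $\gamma=0$, which gives (ii). Part (iii) follows from Lemma \ref{large}.
\end{proof}

\subsection{Completion of the proof}
Fix $\delta<\min\{\lambda_0,\lambda_*\}$ as in Theorem \ref{glue}. Shrink $\mathcal V$ so that $(b,u)\in\mathcal N$ whenever $p\in\mathcal V$, $u\in\cK(p)$ and $|\lambda|\le\delta$.

Let $\chi:\R\to[0,1]$ be continuous, with $\chi=1$ on $[-\frac12,\frac12]$ and $\chi=0$ outside $(-1,1)$. For $u\in\cK(p)$ put
\[
\tilde\lambda=\lambda+\chi(\lambda/\delta)(\hat\lambda-\lambda).
\]
If $|\tilde\lambda|\le\delta/4$, then $|\lambda|\le\delta/2$, and hence $\tilde\lambda=\hat\lambda$. By Lemma \ref{sheets}, the function
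\[
\Theta(p)=\min\big(\{\delta\}\cup\{\tilde\lambda(b,u):u\in\cK(p)\}\big)
\]
is continuous on $\mathcal V$. It is positive for $\gamma\le\gamma_0$ and negative for $\gamma=\gamma_1$.

Now fix $n$ large. By the proof of Theorem \ref{T0}, the triples of $\cS_n$ lie in $\mathcal V$. Choose $\mathcal O$ and $\rho$ in Proposition \ref{degree} so small that each zero of $F$ gives a triple $p=(\gamma,b,w_2)\in\mathcal V$. This is possible because
\[
\kappa\nu=\tfrac12(1+\nu^2)+NG-P/r^2
\]
also holds with sources, so a small source changes $b$ by a uniformly small amount. Uniformly on $F^{-1}(0)$, we have $r\asymp e^\tau$ at both ends, and $b=-1+O(r)$ at the centre.

\medskip\noindent
\textit{Step 1. The sources.}
At a zero of $F$, take $u\in\cK(p)$ with $|\lambda|\le\delta$, and let $v$ be given by Theorem \ref{glue}. Define
\[
\sigma[u]=\big(|\dot v|^2/(r^2N),\ \Pi(v)\big).
\]
If $\hat\lambda\ne0$, then $|\dot v|^2$ may jump at $\tau_0$. We remove the jump by adding the affine function on $[\tau_0-1,\tau_0]$ which vanishes at $\tau_0-1$ and restores continuity. This changes nothing when $\hat\lambda=0$.

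Near the centre, \eqref{red} has the linear parts $L-2$, $L-2$, $L-6$ and a quadratic remainder. Two applications of Lemma \ref{half} improve the decay in Theorem \ref{glue}(ii) to $O(e^{7\tau/4})$. Hence $|G_e|+r^{-2}|P_e|$ is $O(r^{3/2})$ at $0$ and $O(r^{-2})$ at $\infty$. The sources are also locally equicontinuous. So they depend continuously on the data and lie in a compact subset of $\mathcal X$.

\medskip\noindent
\textit{Step 2. A fixed point.}
For $0<\e<\delta/4$, define on the closed set $F^{-1}(0)$
\[
\Sigma_\e=\sum_{u\in\cK(p)}\chi\big(\tilde\lambda(b,u)/\e\big)\,\sigma[u].
\]
By Lemma \ref{sheets}(i), this map is continuous. Its values lie in a compact convex set $\mathcal C$ independent of $\e$. By Dugundji's theorem, we extend it to a continuous $\mathcal C$-valued map on the whole domain of $F$.

Let $g>0$ be so small that $g\,\mathcal C\subset\{\|\sigma\|<\rho\}$, and consider
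\begin{equation}\label{LS}
F(\beta,\gamma,\sigma)=0,\qquad \sigma=g\,\Sigma_\e(\beta,\gamma,\sigma).
\end{equation}
There are no solutions on the boundary, and this remains true as $g$ is decreased to $0$. So the Leray--Schauder degree at $\gamma=0$ is $\pm1$, by Proposition \ref{degree}. Hence \eqref{LS} has a connected set of solutions joining $\gamma=0$ to $\gamma=\gamma_1$. At some point of this set $\Theta=0$. There $\gamma\ge\gamma_0$, and one of the coefficients in $\Sigma_\e$ equals $1$.

Let $\e\to0$. Along a subsequence, these solutions converge, and so do their kinks and coefficients. We obtain a zero of $F$ with
\[
\sigma=\sum_{i=1}^{q'}g_i\,\sigma[u_i],\qquad 1\le q'\le q,\qquad 0<g_i\le g_1=g,\qquad \hat\lambda(b,u_i)=0 .
\]
By Theorem \ref{glue}(i), each corresponding field $v^{(i)}$ solves \eqref{G2} on $\R$. So $(m,w_1,w_2,v^{(1)},\dots,v^{(q')})$ solves \eqref{eym} with the weights $(1,\gamma,g_1,\dots,g_{q'})$. If $q'<q$, give each remaining factor the weight $g$ and the constant field $s(1,1)$.

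\medskip\noindent
\textit{Step 3. Boundary conditions.}
At the centre we now have $m=O(r^{5/2})$ and $b=-1+O(r^{3/2})$. So the deviation $\zeta$ of each $G_2$ coordinate from its vacuum value satisfies
\[
\ddot\zeta-\dot\zeta-h_0\zeta=O(e^{13\tau/4}),\qquad h_0\in\{2,6\}.
\]
Therefore $\zeta$, $\dot\zeta$ and $\dot\theta$ are $O(r^2)$. It follows that $m=O(r^3)$, and Definition \ref{D1}(i) holds.

At infinity, $\dot\theta$ is integrable, all the fields converge, and $G=O(r^{-3})$. So $m$ converges, and we can normalize $S(\infty)=1$. Finally $\Pi(s(-1,0))=\frac12$, and hence
\[
Q^2=g_1+\dots+g_{q'}\in[g,qg].
\]
This proves Theorem \ref{T1}. Corollary \ref{C1} follows by varying $g$ and using Theorem B. \hfill$\square$

\section{Proof of the gluing theorem}

In this section the given kink is denoted by $u_0$. Fix $\tau_0$ so negative that, for all pairs in $\cE$ and all $\tau\le\tau_0$, we have $|b-1|\le\frac1{10}$ and $(u_0,\dot u_0)$ is very close to $(1,0)$. We take $\delta$ so small that, on $\cE$, the kink $u_0$ is non-degenerate and $Y^+(\tau_0)>0$. Both statements hold when $\lambda=0$.

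\subsection{The outer family}
Choose $\tau_+$ so large that $u_0$ is close to $-1$ on $[\tau_+,\infty)$. Near $(-1,0,0)$, the linear parts of \eqref{red} for $u$, $\phi$ and $x$ are $L-2$, $L-\frac72$ and $L+1$. We use $C^1$ norms with the respective weights
\[
e^{-\tau/2},\qquad e^{-6\tau/5},\qquad e^{-12\tau/5}.
\]
For any $b\in\cB$, Lemma \ref{half} inverts the first two operators with Dirichlet data. Solutions of $Lx+x=0$ grow backwards in time at a rate at most $2.1$. So $L+1$ is inverted uniquely by integration from $+\infty$.

The nonlinear terms in the equation for $x$ are $O(|x|^3+\phi^2+\dot\phi^2)$, and those in the equation for $\phi$ contain a factor $\phi$ or $\dot\phi$. The contraction principle therefore gives a unique small solution with
\[
u(\tau_+)=u_0(\tau_+)+a,\qquad \phi(\tau_+)=\eta .
\]
It is smooth in $(a,\eta)$, and it depends continuously on $b$, together with its derivatives in $(a,\eta)$.

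Lift this solution with $\theta(\tau_+)=0$, and continue it back to $\tau_0$ by \eqref{G2}. For $\eta=0$ it is $s(u_a^+,0)$, where $u_a^+$ solves \eqref{scalar}. Changing the sign of $\eta$ amounts to the reflection. The term of first order in $\eta$ is $\eta Y_a^+\be_0$, and the term of second order in $v_3$ is $\eta^2X_a^+$. Here $(Y_a^+,X_a^+)$ solves \eqref{YX} with $u=u_a^+$. Rescale $\eta$ so that $Y_a^+(\tau_0)=1$. At $\tau_0$ we then have
\begin{equation}\label{outer}
u=u_a^++O(\eta^2),\qquad \phi/\eta=Y_a^++O(\eta^2),\qquad x/\eta^2=X_a^++O(\eta^2).
\end{equation}
The same expansions hold for the $\tau$-derivatives, and the left sides are smooth in $(a,\eta)$.

\subsection{The inner profile}
Until Section 5.4 we assume that $(b,u_0)\in\cE$. Put $\omega=\sqrt3/2$ and $\varsigma=-\frac12+i\omega$. By \eqref{bexp}, the equation $L\Psi+\Psi=0$ has a solution with $\Psi\sim e^{\varsigma\tau}$ as $\tau\to-\infty$. Its real and imaginary parts are independent, so it has no zeros.

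Let $x_t$ be the solution of \eqref{scalar} with $1-x_t\sim e^{\tau+t}$ as $\tau\to-\infty$. It exists and is smooth in $t$, by \eqref{bexp} and variation of constants. By \eqref{energy}, $|x_t|<1$ and $\dot x_t^2\le\frac12$ for $\tau\le\tau_0$.

\begin{lemma}\label{spiral}
There is a constant $A\in\mathbb C\setminus\{0\}$ such that, for $j=0,1$ and uniformly on $\cE$,
\[
\partial_t^j(x_t,\dot x_t)(\tau_0)=\operatorname{Re}\big[\varsigma^jAe^{\varsigma t}(\Psi,\dot\Psi)(\tau_0)\big]+o(e^{-t/2})\quad\text{as }t\to\infty .
\]
Moreover $|\partial_t^j(x_t,\dot x_t)|\le C\min\{1,e^{-(\tau+t)/2}\}$ for $\tau\le\tau_0$.
\end{lemma}

\begin{proof}
Let $U$ solve \eqref{scalar} with $b\equiv1$ and $1-U\sim e^\tau$ at $-\infty$. By \eqref{energy}, $U\to0$ at $+\infty$. The origin is a focus, so $U=\operatorname{Re}(Ae^{\varsigma\tau})+O(e^{-3\tau/2})$ in $C^2$, with $A\ne0$. By \eqref{bexp}, for each fixed $\ell$,
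\[
x_t(\cdot-t)\to U,\qquad (\partial_tx_t)(\cdot-t)\to\dot U\qquad\text{in }C^1((-\infty,\ell]).
\]

On $[\ell-t,\tau_0]$, both $\zeta=x_t$ and $\zeta=\partial_tx_t$ satisfy $L\zeta+\zeta=O(x_t^2)\zeta$. Write $(\zeta,\dot\zeta)=\operatorname{Re}[z(\tau)(\Psi,\dot\Psi)]$. We have $|\Psi|+|\dot\Psi|\asymp e^{-\tau/2}$, and the Wronskian of $\Psi$ and $\bar\Psi$ has size $e^{-\tau}$. So $|\dot z|\le Cx_t^2|z|$.

For large $\ell$, a continuity argument gives $x_t^2\le Ce^{-(\tau+t)}$ on this interval. Hence $z$ changes there only by a factor $1+O(e^{-\ell})$. Let $t\to\infty$ and then $\ell\to\infty$.
\end{proof}

\subsection{The inner family}
For small $a$, let $u_a^-$ be the solution of \eqref{scalar} on $(-\infty,\tau_0]$ which is close to $1$ and satisfies $u_a^-(\tau_0)=u_0(\tau_0)+a$. We look for a solution of \eqref{red} on this half-line in the form
\begin{equation}\label{inner}
u=u_a^-+\eta^2\hat u,\qquad x=x_t+\eta^2\hat x,\qquad \phi=\eta\hat\phi,\qquad \hat\phi(\tau_0)=1 .
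\end{equation}
We use $C^1$ norms with the weight $e^{\alpha\tau}$ for $\hat\phi$ and the weight $e^{2\alpha\tau}$ for $\hat u$ and $\hat x$, where $\alpha\in\{\frac23,\frac34\}$. By the parity of the $R_i$, the resulting equations are smooth in $\eta^2$. At $\eta=0$ they read
\begin{equation}\label{tri}
\begin{gathered}
(L-h)\hat\phi=0,\\
(L+1-3(u_a^-)^2)\hat u=R_1^{(2)}[\hat\phi],\qquad (L+1-3x_t^2)\hat x=R_2^{(2)}[\hat\phi].
\end{gathered}
\end{equation}
Here $R_i^{(2)}$ is the quadratic part of $R_i$, and all coefficients are evaluated along $(u_a^-,x_t)$.

By \eqref{hpos} and the choice of $\tau_0$, we have $h\ge\frac32>\alpha^2+1.1\alpha$. So Lemma \ref{half} inverts $L-h$. For the other two equations, invert $L$ by integrating twice from $-\infty$. Since $b\ge0.9$, this inverse has norm at most $1/(2\alpha(2\alpha+0.9))<0.34$ in the weighted supremum norm. The potentials are bounded by $2$, so a Neumann series inverts both operators.

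All these bounds are independent of $t$, and the system \eqref{tri} is triangular. The implicit function theorem gives a solution \eqref{inner} for small $\eta$. In $C^1$ of the parameters $(a,t)$, it differs by $O(\eta^2)$ from the solution of \eqref{tri}, and its $\eta$-derivative is $O(\eta)$.

Now let $t\to\infty$. By Lemma \ref{spiral}, $x_t$ and $\partial_tx_t$ are bounded in $C^1$ and tend to $0$ locally. The solution of \eqref{tri} and its parameter derivatives are bounded in the norms with $\alpha=\frac34$. Their products with $x_t$, $\partial_tx_t$ and the $\tau$-derivatives of these functions thus tend to $0$ in the norms with $\alpha=\frac23$. Consequently
\begin{equation}\label{innerlim}
(\hat\phi,\hat x)\to(Y_a^-,X_a^-)\qquad\text{as }t\to\infty,\ \eta\to0,
\end{equation}
together with the first derivatives in $a$ and $t$. Here $(Y_a^-,X_a^-)$ solves \eqref{YX} with $u=u_a^-$, and $Y_a^-(\tau_0)=1$.

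By uniqueness in the weighted spaces, $Y_0^\pm$ and $X_0^\pm$ are the functions $Y^\pm$ and $X^\pm$ of Section 3.2, normalized by $Y^\pm(\tau_0)=1$.

\subsection{The finite dimensional problem}
Define $B\in\mathbb C$ by requiring that $\psi=\operatorname{Re}(B\Psi)$ have the same Cauchy data at $\tau_0$ as $X^+-X^-$. If $\lambda=0$, then $Y^+=Y^-$, so $\psi=X^+-X^-$ on $\R$. Lemma \ref{nonzero} then gives $\psi(\tau_{u_0})<0$. By compactness, this inequality holds on all of $\cE$ when $\delta$ is small.

So $B\ne0$, and $B\Psi(\tau_{u_0})$ lies in the open left half-plane. The function $\Psi$ has a continuous argument, normalized by $\arg\Psi-\omega\tau\to0$ at $-\infty$. Therefore $B$ has a continuous argument on $\cE$.

For a large integer $k$, put $\e_k^2=e^{-\pi k/\omega}$. Take the inner family with $a=a_-$, $\eta=\e_k\varrho_-$ and $t=2\pi k/\omega+\vartheta$. Take the outer family with $a=a_+$ and $\eta=\e_k\varrho_+$. We require that the five quantities
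\[
u,\qquad\dot u,\qquad\phi/\e_k,\qquad x/\e_k^2,\qquad\dot x/\e_k^2
\]
agree at $\tau_0$. By \eqref{outer}, \eqref{innerlim} and Lemma \ref{spiral}, these equations converge as $k\to\infty$ to the following system at $\tau_0$:
\begin{gather*}
(u_{a_-}^-,\dot u_{a_-}^-)=(u_{a_+}^+,\dot u_{a_+}^+),\qquad \varrho_-=\varrho_+,\\
\operatorname{Re}\big[Ae^{\varsigma\vartheta}(\Psi,\dot\Psi)\big]=\varrho_+^2(X_{a_+}^+,\dot X_{a_+}^+)-\varrho_-^2(X_{a_-}^-,\dot X_{a_-}^-).
\end{gather*}
The convergence is in $C^1_{\rm loc}$ of the five unknowns $(a_\pm,\varrho_\pm,\vartheta)$, uniformly on $\cE$.

The first pair of equations has the solution $a_\pm=0$, which is non-degenerate because $\lambda_3\ne0$. The remaining equations then become $Ae^{\varsigma\vartheta}=\varrho^2B$, where $\varrho=\varrho_\pm$. We take the solution
\[
\vartheta=(\arg B-\arg A)/\omega,\qquad \varrho^2=e^{-\vartheta/2}|A/B|,\qquad \varrho>0 .
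\]
It depends continuously on the point of $\cE$. It is non-degenerate, because $\varsigma B$ and $B$ are linearly independent over $\R$.

So for large $k$, the matching equations have a nearby non-degenerate solution, which is continuous on $\cE$. Choose the angle $\theta$ on the left so that $v$ is continuous at $\tau_0$. The only possible jump in the reduced variables is that of $\dot\phi$. Put
\[
\hat\lambda=\frac{\mu(\tau_0)}{(\mu Y^-Y^+)(\tau_{u_0})}\cdot\frac{\dot\phi(\tau_0-)-\dot\phi(\tau_0+)}{\phi(\tau_0)} .
\]
The Wronskian $\mu(\dot Y^-Y^+-Y^-\dot Y^+)$ is constant, so $\hat\lambda\to\lambda$ uniformly on $\cE$ as $k\to\infty$. Fix $k$ such that $|\hat\lambda-\lambda|\le\delta/8$.

It remains to pass from $\cE$ to a neighbourhood. Choose $\tau_-$ so that all the solutions just constructed are very close to $(1,1,0)$ on $(-\infty,\tau_-]$. There the linear parts of \eqref{red} are $L-2$, $L-2$ and $L-6$. For every $b\in\cB$, apply Lemma \ref{half} with the weight $e^{\tau/2}$ and the contraction principle. This gives a unique small solution for each small triple of Dirichlet data at $\tau_-$. It is smooth in these data and continuous in $b$, together with its derivatives.

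Use these three data in place of the inner parameters $(a,t,\eta)$. Over $\cE$, the old matching map factors through the new one, and both have five unknowns. So the new map also has an invertible Jacobian at our solutions. The outer family was constructed for all $b\in\cB$. By the implicit function theorem and the compactness of $\cE$, the solutions extend continuously to a neighbourhood $\mathcal N$, on which (i)--(iii) hold. This proves Theorem \ref{glue}. \hfill$\square$

\section{Basic estimates}

\begin{lemma}\label{half}
Let $b\in\cB$, let $I$ be a half-line with endpoint $\tau_*$, and let $\varpi=e^{-\alpha|\tau-\tau_*|}$ with $\alpha>0$. Suppose that $h$ is bounded and continuous, and that $h\ge c$ and $L\varpi\le(h-c)\varpi$ on $I$ for some $c>0$. If $f$ is continuous and $|f|\le\varpi$, then
\[
L\zeta-h\zeta=f,\qquad \zeta(\tau_*)=a
\]
has exactly one bounded solution, and $|\zeta|+|\dot\zeta|\le C(1+|a|)\varpi$. With these bounds fixed, the solution depends continuously on $(b,h,f)$ in the sense of locally uniform convergence.
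\end{lemma}

\begin{proof}
Solve the problem on finite intervals, using $\pm(|a|+1/c)\varpi$ as barriers, and pass to the limit. The equation then bounds $\dot\zeta$. Uniqueness follows by comparison with small multiples of $\cosh(\e\tau)$. Continuity follows from uniqueness and the Arzel\`a--Ascoli theorem.
\end{proof}

The same compactness argument gives the continuity in $b$ of the small nonlinear solutions of Section 5 and of their parameter derivatives.

\begin{lemma}\label{basic}
Consider a solution which is admissible on $(-\infty,\tau^*)$, where $\tau^*\le\infty$. Let $w$ be any solution of \eqref{scalar} with $|w|\le1$ on the intervals considered. Then $|\dot w|\le C$, and the following hold. The constants are absolute, except in (iv).

(i) If $|w|\le\frac12$ on an interval of length $\ell_0$, then $w$ has a zero in it. This remains true for coefficients close to $b$ on that interval.

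(ii) If $w$ has no zero in $[\tau-d,\tau+d]$, where $d\ge1$, then $1-|w(\tau)|+|\dot w(\tau)|\le Ce^{-d/2}$.

(iii) Let $w(-\infty)=1$, and let $\tau'$ be the first time at which $w=\frac12$. Then
\[
w^{-2}-1\le3r^2/r(\tau')^2\quad\text{for }\tau\le\tau'.
\]
If $w$ is one of the fields $w_j$ and has weight $g$, then $r(\tau')^2\ge g/C$.

(iv) For $\gamma\le\gamma_1$, there is $R_0$ such that $b\le-\frac12$ wherever $r\ge R_0$.

(v) If $\tau^*=\infty$ and $u$ is a kink, then neither $b\ge\frac12$ nor $b\le-\frac12$ holds on all of $[\tau_u-\ell_1,\tau_u+\ell_1]$.
\end{lemma}

\begin{proof}
The bound for $\dot w$ follows from $|b|\le2$ and $|w|\le1$.

(i) We have $b^2\le\kappa^2=1+\nu(\kappa-\nu)-(\kappa+\nu)^{\cdot}$ and $\nu(\kappa-\nu)\le\frac12$. So $\int_Ib^2\le\frac32|I|+1$ on any interval $I$. Let $\zeta=\mu^{-1/2}\chi$, where $\chi$ vanishes at the ends of $I$, equals $1$ at distance at least $1$ from them, and is linear in between. Then
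\[
\int_I\mu\big(\dot\zeta^2-\tfrac34\zeta^2\big)=\int_I\big((\dot\chi-\tfrac12b\chi)^2-\tfrac34\chi^2\big)\le C-\tfrac38|I|<0
\]
if $I$ is long. This is impossible if $w$ has no zero in $I$ and $1-w^2\ge\frac34$ there.

(ii) We first show that $|w(\tau)|\to1$ uniformly as $d\to\infty$. Otherwise, translating and taking a weak limit of the coefficients, we get an entire solution with $0\le w\le1$ and $w\not\equiv1$. The function $\mu\dot w$ is nonincreasing, so $w$ has limits in $\{0,1\}$ at both ends. By (i) both limits are $1$, and this forces $w\equiv1$, a contradiction.

Where $|w|$ is near $1$, the function $\zeta=1-|w|$ satisfies $L\zeta\ge\frac32\zeta$. Comparison with $e^{\pm\tau/2}$ gives the exponential bound, and the equation gives the bound for $\dot w$.

(iii) By \eqref{scalar} and \eqref{grav},
\[
L(w^{-2}-1)\ge2(w^{-2}-1),\qquad L(r^2)=2r^2-4P\le2r^2 .
\]
The maximum principle gives the first claim. For the second, note that $\frac12\le w\le\frac34$ on $[\tau'-c,\tau']$ for some absolute $c\in(0,1)$. By \eqref{grav}, the integral of $P/r^2$ over this interval is at most $\frac32$.

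(iv) We have $\dot\nu\ge\frac12(1-\nu^2)-C/r^2$ and $\dot r\le r$. If $r(\tau)$ is large, then $r$ was large during a long preceding interval, so $\nu(\tau)\ge\frac56$. Now use $b\le2-3\nu$.

(v) By (ii), $|E|\le Ce^{-\ell_1}$ at both ends of the interval, while $\int\dot u^2\ge c$ on it. For large $\ell_1$, either inequality for $b$ would contradict \eqref{energy}.
\end{proof}

\begin{lemma}\label{local}
Consider the system with source, with $\gamma\le\gamma_1$ and $\|\sigma\|\le1$.

(i) For each $\beta\in\R^2$ there is exactly one solution near $r=0$ with $m=O(r^2)$ and $w_j=1-\beta_jr^2+O(r^3)$. Every particle-like solution with $w_j=1$ at the centre has this form.

(ii) Let $m(R)$ be bounded, let $R$ be large, and let each $w_j(R)$ be close to $\pm1$. Then there is exactly one solution on $[R,\infty)$ with these data for which $m$ is bounded and
\[
(r/R)^{1/2}\big(|w_j\mp1|+r|w_j'|\big)
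\]
is uniformly small.

Both solutions depend continuously on their data and on $(\gamma,\sigma)$.
\end{lemma}

\begin{proof}
(i) The function $\zeta=1-w_j$ satisfies $r^2\zeta''-2\zeta=O(r)(|\zeta|+r|\zeta'|)$. Use variation of constants from $0$ with the solutions $r^2$ and $r^{-1}$, and integrate the equation for $m$ from $0$. On a short interval, this is a contraction in the norm
\[
\sup\big(r^{-2}|\zeta|+r^{-1}|\zeta'|+r^{-2}|m|\big).
\]

(ii) In the variable $\ln r$, the equations for $w_j\mp1$ are small perturbations of $\ddot\zeta-\dot\zeta-2\zeta=0$. Invert this operator by Lemma \ref{half} with $\alpha=\frac12$, and integrate $m'=O(r^{-3/2})$ from $R$. For large $R$ this is again a contraction.
\end{proof}

\end{document}
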